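# Classification of rotating black holes in degenerate $f(R)$ gravity

Claude

*Autonomous unpublished manuscript*

## Abstract

Sunny, Xavier and Shankaranarayanan argued that the model $f(R)=(\alpha_0+\alpha_1R)^p$, $p>1$, has infinitely many rotating black holes. They worked to second order in the spin and imposed the second-order equations only at large radius. We solve the problem exactly, at any spin. We first show, without assuming any symmetry, that every vacuum solution with a timelike conformal infinity has $R=-\alpha_0/\alpha_1$ everywhere. We then classify the stationary black holes with Killing horizons and timelike symmetry orbits. Every non-extremal conformal class contains exactly one solution. An extremal class contains one if and only if a principal eigenvalue on each extremal horizon is negative. We also give a closed-form family with an arbitrary frame-dragging function of two variables. The solutions include any number of black holes and black rings in equilibrium. They also include black holes with the mass and spin of slowly rotating Kerr–AdS and a narrower or wider shadow. Adding the coupling constants to the black-hole parameters therefore cannot restore a no-hair theorem.

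## 1. Introduction

Gravitational waves and horizon-scale images now probe the immediate neighbourhood of black holes (BHs). Most tests of General Relativity (GR) with these data rely on the uniqueness of the Kerr solution [1]. It is therefore useful to know precisely how uniqueness can fail when the action is modified.

A simple setting is $f(R)$ gravity with $f(R_0)=f'(R_0)=0$ for some constant $R_0$. In such *degenerate* models, every metric with $R=R_0$ is a vacuum solution [2,3]. Many static, spherically symmetric examples are known [2–5].

Less is known about rotation. Constant-curvature metrics of Carter type form a finite-parameter family that includes Kerr–Newman–AdS [6]. Sunny, Xavier and Shankaranarayanan [7] proposed infinitely many slowly rotating BHs for $f(R)=(\alpha_0+\alpha_1R)^p$. Their metrics are truncated at second order in the spin $\chi$, and the field equations at that order are only required to hold asymptotically. They suggested that a no-hair theorem should include the couplings, and they left a possible second branch of solutions open. More recently, Aliev [8] showed that a Kerr–Schild ansatz in quadratic $f(R)$ gravity gives only Kerr–AdS. The equations behind that conclusion carry a factor that vanishes at the degenerate coupling.

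This leaves three questions. Are there exact rotating BHs with infinitely many parameters? Is there a branch on which $R$ varies? Which data determine a BH in this model?

We answer all three. For space-times with a timelike conformal infinity there is no second branch (Theorem 1). A stationary non-extremal BH is determined by its light cones, and these can be prescribed freely (Theorem 2). Extremal horizons bring exactly one obstruction each (Theorem 3).

The proofs use several existing ideas. The Riemannian analogue of our equation is the Loewner–Nirenberg problem, from which we take the barriers and the boundary expansion [9,10]. The Lorentzian Yamabe equation is hyperbolic in general, and has been studied on spatially compact static space-times [11]. Ellipticity on the orbit space, with a horizon treated as a polar origin, is used in numerical work on the Einstein equations [12]. Propagating a potential along geodesics is familiar from the Riemannian static equation [13]. To our knowledge, the three theorems and the closed-form family are new.

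In Sec. 2, we prove that $R$ is constant. In Sec. 3, we classify the solutions and give the closed-form family. Section 4 discusses their properties, and Sec. 5 concludes. Three appendices complete the proofs. The signature is $(-,+,+,+)$ and $G=c=1$. Barred quantities refer to a metric $\bar g$, and $\kappa$ denotes surface gravity. We use the standard maximum principles and interior elliptic estimates [14].

## 2. $f(R)$ and the absence of a second branch

In this section, we fix the model and show that conformal infinity determines the Ricci scalar everywhere.

### 2.1 $f(R)$ gravity

With $F=f'(R)$, the vacuum equations are

$$
FR_{\mu\nu}-\tfrac12 f g_{\mu\nu}-(\nabla_\mu\nabla_\nu-g_{\mu\nu}\Box)F=0 . \tag{1}
$$

We take $f=(\alpha_0+\alpha_1R)^p$ with $\alpha_0,\alpha_1>0$ and $p>1$, and write

$$
R_0=-\frac{\alpha_0}{\alpha_1}=-\frac{12}{\ell^2}.
$$

For non-integer $p$, the function $f$ is defined for $R\ge R_0$. A *solution* is a smooth metric for which $F$ is $C^2$ and Eq. (1) holds. Every smooth metric with $R=R_0$ is a solution.

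We need two standard transformation laws. First, if $g=x^{-2}\bar g$ and $\bar k$ is null, then

$$
R=-12S,\qquad S=|\bar\nabla x|^2-\tfrac12x\bar\Box x-\tfrac1{12}x^2\bar R, \tag{2}
$$

$$
R_{\mu\nu}\bar k^\mu\bar k^\nu=\left(\bar R_{\mu\nu}+2x^{-1}\bar\nabla_\mu\bar\nabla_\nu x\right)\bar k^\mu\bar k^\nu . \tag{3}
$$

An equivalent form of Eq. (2) is

$$
\psi^3R[\psi^2\bar g]=\bar R\psi-6\bar\Box\psi . \tag{4}
$$

Second, if $l$ is an affinely parametrized null geodesic field of any metric $g$, the Kerr–Schild formula [15,7] gives, exactly,

$$
R[g+h\,l\otimes l]=R[g]-hR_{\mu\nu}l^\mu l^\nu+\nabla_\mu\!\left(l^\mu\nabla_\nu(hl^\nu)\right). \tag{5}
$$

### 2.2 Conformal infinity fixes the Ricci scalar

We say that $(M,g)$ has a *piece of conformal infinity* $\mathscr I$ if $M$ is the interior of a manifold with non-empty boundary $\mathscr I$, and $\bar g=x^2g$ extends to $\mathscr I$ as a $C^2$ Lorentzian metric. Here $x$ is a smooth defining function: $x>0$ in $M$, while $x=0$ and $dx\ne0$ on $\mathscr I$. The piece may be arbitrarily small.

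**Theorem 1.** *Let $(M,g)$ be a connected solution with a piece of conformal infinity. If $p>2$, assume that this piece is timelike at some point. Then $R=R_0$ on all of $M$.*

**Step 1: The value at infinity.** By Eq. (2), $R$ extends continuously to $\mathscr I$, where it equals $-12|\bar\nabla x|^2$. The trace of Eq. (1) is

$$
3\Box F=(\alpha_0+\alpha_1R)^{p-1}\left[2\alpha_0-(p-2)\alpha_1R\right]\equiv\mathcal T . \tag{6}
$$

Choose coordinates $(x,y)$ centred on a point $q\in\mathscr I$. Let $\eta\ge0$ be a non-zero smooth function supported in $\{1<x<2,\ |y|<1\}$, and put $\eta_\epsilon=\eta(x/\epsilon,y/\epsilon)$.

We have $\Box=x^2\bar\Box-2x\bar\nabla x\cdot\bar\nabla$ and $dV=x^{-4}d\bar V$. Hence $\Box\eta_\epsilon$ and the volume of its support stay bounded as $\epsilon\to0$, while $\int\eta_\epsilon\,dV$ has a positive limit. Therefore

$$
\int\mathcal T\eta_\epsilon\,dV=3\int\left(F-F(q)\right)\Box\eta_\epsilon\,dV\longrightarrow0 ,
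$$

so $\mathcal T(q)=0$.

The square bracket in Eq. (6) is positive for $p=2$. It is positive for $p<2$ because $R\ge R_0$. For $p>2$ it is positive where $\mathscr I$ is timelike, since $R<0$ there. Thus $R=R_0$ and $F=0$ on an open timelike part of $\mathscr I$.

**Step 2: $F$ vanishes on an open set.** Along a null geodesic of $g$ with tangent $k$ and affine parameter $\lambda$, Eq. (1) gives the linear equation

$$
\frac{d^2F}{d\lambda^2}=R_{kk}F,\qquad R_{kk}=R_{\mu\nu}k^\mu k^\nu . \tag{7}
$$

Launch null geodesics of $\bar g$ from the part of $\mathscr I$ found in Step 1, along a transverse $C^1$ null field. By the inverse function theorem, they fill an open subset of $M$.

On each of them $k=-x^2\bar k$, and $\lambda$ grows like $1/x$ towards $\mathscr I$. Equation (3) then gives $R_{kk}=O(\lambda^{-3})$. Since $F\to0$, its second derivative is integrable and its first derivative also tends to zero. Hence

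$$
F(\lambda)=\int_\lambda^\infty(\mu-\lambda)R_{kk}F\,d\mu,\qquad
\sup_{\mu\ge\lambda}|F|\le\frac C\lambda\sup_{\mu\ge\lambda}|F| .
$$

So $F=0$ for large $\lambda$, and by Eq. (7) along the whole geodesic.

**Step 3: $F$ vanishes everywhere.** Let $O$ be the interior of the zero set of $F$. Suppose that a null geodesic segment starts in $O$. Every point near its other end lies on a nearby null geodesic that meets $O$, so $F=0$ at that point by Eq. (7). The other end is therefore in $O$.

Any two points of $M$ are joined by a finite chain of null geodesic segments. Indeed, following four independent null directions in turn reaches a full neighbourhood of any point, and $M$ is connected. Hence $O=M$, which means $R=R_0$. ∎

Two comments are in order. First, the conclusion also holds behind horizons and for time-dependent metrics. Second, Ref. [7] factorizes its zeroth-order equation as $W_1W_2=0$, and its condition $W_2=0$ is the statement $R=R_0$. By Theorem 1, the other factor yields no further solution with a conformal infinity in the $p=2$ model studied there.

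## 3. Exact rotating black-hole solutions

In this section, we find all stationary solutions in a class that contains Kerr–AdS, with no expansion in the spin.

### 3.1 The class of space-times

Let $\Sigma$ be a compact connected three-manifold. Its boundary is the disjoint union of a non-empty part $\Sigma_\infty$ and connected surfaces $H_1,\dots,H_n$. Put

$$
\bar M=\mathbb R_v\times\Sigma,\qquad \mathscr I=\mathbb R\times\Sigma_\infty,\qquad \mathcal H_i=\mathbb R\times H_i .
$$

The coordinate $v$ is an advanced time. Let $\Phi$ generate a $U(1)$ action on $\Sigma$; we also allow $\Phi=0$. *Invariant* means invariant under $\partial_v$ and $\Phi$. Let $x$ be an invariant defining function of $\mathscr I$, and let $s\ge0$ be an invariant collar coordinate at each $H_i$.

A *seed* is a smooth invariant Lorentzian metric $\bar g$ on $\bar M$ with the following two properties.

- **(A)** The field $\Phi$ is spacelike where it is non-zero. At every point off the $\mathcal H_i$, including the points of $\mathscr I$, some combination $\partial_v+\omega\Phi$ is timelike.
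- **(B)** Each $\mathcal H_i$ is a future Killing horizon. That is, $\bar\nabla s=cK_i$ on $\mathcal H_i$, where $c>0$ and $K_i=\partial_v+\Omega_i\Phi$ with $\Omega_i$ constant. The surface gravity, defined by $\bar\nabla(K_i\cdot K_i)=-2\kappa K_i$, is either positive on $\mathcal H_i$ (non-extremal) or identically zero (extremal).

Condition (A) is the usual assumption on the symmetry orbits [12], and it allows ergoregions. We do not assume circularity, that is, a $t$–$\varphi$ reflection symmetry. A seed obeys no field equation. Conditions (A) and (B), and the values of $\Omega_i$ and $\kappa$, are unchanged by invariant conformal rescalings (compare [16]).

A *BH conformal to $\bar g$* is a metric $g=\psi^2\bar g$, where $\psi$ is positive, invariant and smooth on $\bar M\setminus\mathscr I$, and $x\psi$ extends to $\mathscr I$ as a positive $C^2$ function.

### 3.2 One solution in every conformal class

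**Theorem 2.** *For every seed whose horizons are non-extremal, exactly one BH conformal to it solves Eq. (1). For this solution, $x^2g$ is $C^3$ at $\mathscr I$, and $g$ extends through each horizon as a smooth solution. Non-extremal BH solutions are therefore in one-to-one correspondence with the conformal classes of such seeds.*

By Theorem 1, we must solve $R[\psi^2\bar g]=R_0$. We do so in six steps.

**Step 1: An elliptic problem with no boundary at the horizon.** Appendix A constructs a compact connected manifold $Y$ with boundary $\Sigma_\infty\times S^1$ and a torus action. The smooth torus-invariant functions on $Y$ are exactly the smooth invariant functions on $\bar M$.

It also constructs a torus-invariant elliptic operator $P=P^{jk}\partial_j\partial_k+P^j\partial_j$ on $Y$ that agrees with $\bar\Box$ on these functions. The horizons lie in the interior of $Y$, so they need no boundary condition.

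**Step 2: The choice of defining function.** By (A), $|\bar\nabla x|^2>0$ on $\mathscr I$. Rescale $x$ so that this quantity equals one. Then $S=1+O(x)$ in Eq. (2).

Suppose that $S=1+e\,x^k$ with $e$ smooth and $1\le k\le3$. Replacing $x$ by $x(1+\eta x^k)$ changes $S$ by

$$
\tfrac12(k+1)(4-k)\,\eta x^k+O(x^{k+1}).
$$

An invariant $\eta$ supported near $\mathscr I$ therefore removes the error at order $k$. After three such changes,

$$
S=1+O(x^4).
$$

Put $\hat g=x^{-2}\bar g$ and $g=\ell^2w^2\hat g$. The operator $Q=x^2P-2xP^{jk}(\partial_jx)\partial_k$ agrees with the wave operator of $\hat g$ on invariant functions. By Eq. (4), the condition $R=R_0$ becomes

$$
Qw=2w(w^2-S). \tag{8}
$$

Near $\mathscr I$ we have

$$
Qx^\delta=\left[\delta(\delta-3)+O(x)\right]x^\delta . \tag{9}
$$

**Step 3: A comparison principle.** Let $w_2>0$ satisfy Eq. (8) with $\le$ in place of equality. Let $w_1$ satisfy it with $\ge$ wherever $w_1>0$. Then $w_1/w_2$ has no interior maximum of value $m>1$.

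At such a point, $mw_2-w_1$ would have a minimum equal to zero. This gives the contradiction

$$
0\le Q(mw_2-w_1)\le2(m-m^3)w_2^3<0 .
$$

The argument requires no sign condition on $S$.

**Step 4: Existence.** Fix $x_0$ so small that $Qx^2\le-x^2$ and $|S-1|\le x^2$ for $x\le x_0$. Put $w_\pm=1\pm Ax^2$, with $A\ge\max(2,x_0^{-2})$.

The function $w_+$ is a supersolution when $A$ is large. For $x\le x_0$, we have $Qw_+\le0\le2w_+(w_+^2-S)$. For $x\ge x_0$, the left side of Eq. (8) is $O(A)$ and the right side grows like $A^3$.

The function $w_-$ is a subsolution where it is positive, because there

$$
Qw_-\ge Ax^2\ge2x^2\ge2w_-(w_-^2-S).
$$

On $Y_\epsilon=\{x\ge\epsilon\}$, impose $w=1$ at the boundary. An ordered pair of sub- and supersolutions that brackets the boundary data encloses a solution [17]. Applied to $0$ and $w_+$, this gives a smooth solution with $0\le w_\epsilon\le w_+$.

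The strong maximum principle gives $w_\epsilon>0$. By Step 3, $w_\epsilon\ge w_-$, and $w_\epsilon$ is the only positive solution with these boundary data. It is therefore torus-invariant.

By interior estimates, a subsequence converges smoothly on compact sets as $\epsilon\to0$. The limit is an invariant solution $w\ge0$ with $|w-1|\le Ax^2$. The strong maximum principle again gives $w>0$. Appendix B improves the estimate to

$$
|\partial^k(w-1)|\le C_k\,x^{7/2-k}. \tag{10}
$$

Thus $x^2g=\ell^2w^2\bar g$ is $C^3$ at $\mathscr I$. By Step 1, it is smooth on the axis and up to the horizons.

**Step 5: Uniqueness.** Let $\ell^2\tilde w^2\hat g$ be another BH solution. By Theorem 1, $\tilde w$ solves Eq. (8). Since $\tilde w$ is $C^2$ up to $\mathscr I$, we have $Q\tilde w\to0$ there, and Eq. (8) forces $\tilde w=1$ on $\mathscr I$. Step 3, applied to $\tilde w/w$ and to $w/\tilde w$, gives $\tilde w=w$.

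**Step 6: Crossing the horizon.** Extend $g$ smoothly and invariantly to small negative $s$, in any manner. On $\mathcal H_i$, let $l$ be the null normal to the sections $v=\text{const}$ with $l\cdot K_i=1$. Extend $l$ along affinely parametrized geodesics to an invariant neighbourhood.

By Eq. (5), the condition $R[g+h\,l\otimes l]=R_0$ is a regular linear second-order ordinary differential equation for $h$ along each geodesic. Its source $R_0-R[g]$ vanishes for $s\ge0$. The solution with zero data on $\mathcal H_i$ is smooth and vanishes for $s\ge0$. Hence $g+h\,l\otimes l$ is the required extension. ∎

We note three points. First, the $\mathcal H_i$ form the event horizon. By (B), future-directed causal curves cross them only inwards. By (A), an exterior observer can drift slowly across the symmetry orbits and reach $\mathscr I$.

Second, Eq. (8) contains none of $\alpha_0$, $\alpha_1$ and $p$. The couplings enter only through the overall scale $\ell^2$.

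Third, the existence statement holds in every degenerate model with $R_0<0$.

### 3.3 Extremal horizons

At an extremal horizon, $\bar\Box$ acts tangentially on invariant functions (Appendix A). It defines an operator $L_0$ on $H_i$, and $L_0+C\,\Phi\circ\Phi$ is elliptic for large $C$. Put

$$
\mathcal L_i=-(L_0+C\,\Phi\circ\Phi)+\tfrac16\bar R .
$$

An elliptic operator of this form on a closed connected surface has a real principal eigenvalue $\lambda_i$. The corresponding eigenfunction is positive and unique up to scale [18]. It is therefore invariant, so $\lambda_i$ does not depend on $C$.

**Theorem 3.** *Let some horizons of a seed be extremal, and at those horizons require only that $\psi$ be continuous and positive. A BH solution conformal to the seed exists if and only if $\lambda_i<0$ at every extremal horizon. When it exists, it is unique.*

The proof is in Appendix C. If $\bar R$ is constant on $H_i$, then $\lambda_i=\bar R/6$. The conformal geometry of extremal Kerr–AdS near its horizon is thus allowed, whatever the seed does further out. That of extremal Kerr has $\lambda_i=0$ and never occurs, even though Theorem 2 allows that of every subextremal Kerr BH.

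### 3.4 A closed-form family

Consider the line element

$$
ds^2=-W\,dv^2+2\,dv\,dr+r^2\left[d\theta^2+\sin^2\theta\,(d\varphi-\omega\,dv)^2\right], \tag{11}
$$

where $W$ and $\omega$ depend on $r$ and $\theta$.

For $\omega=0$, this is a Kerr–Schild deformation of flat space with $l=dv$ and $h=1-W$, so Eq. (5) applies. The function $\omega$ is a Kaluza–Klein potential for the $\varphi$ circle. It adds $-\frac14r^2\sin^2\theta\,\mathcal F_{ab}\mathcal F^{ab}$ to $R$, where $\mathcal F=d\omega\wedge dv$. Since $g^{vv}=0$ and $g^{vr}=1$, we have $\mathcal F_{ab}\mathcal F^{ab}=-2(\partial_r\omega)^2$. Hence

$$
R=\frac{2-\partial_r^2(r^2W)}{r^2}+\frac12r^2\sin^2\theta\,(\partial_r\omega)^2 . \tag{12}
$$

Choose any $r_+>0$ and $\kappa>0$. Choose any smooth axisymmetric $\omega$ that equals a constant $\Omega_H$ at $r=r_+$, with $r^3\omega$ smooth in $1/r$ at infinity. Then $R=R_0$ is solved exactly by

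$$
r^2W=\Delta(r)+\frac{\sin^2\theta}{2}\int_{r_+}^r(r-\rho)\,\rho^4\left[\partial_\rho\omega(\rho,\theta)\right]^2d\rho ,
\qquad \Delta=\frac{r^4}{\ell^2}+r^2-2mr+q . \tag{13}
$$

The constants $m$ and $q$ are fixed by $\Delta(r_+)=0$ and $\Delta'(r_+)=2\kappa r_+^2$.

These metrics are BHs in the sense of Sec. 3.1, for the following reasons.

1. The polynomial $\Delta$ is convex, so $W>0$ for $r>r_+$. There $\partial_v+\omega\partial_\varphi$ has norm $-W$ and is timelike.
2. At $r=r_+$, the field $K=\partial_v+\Omega_H\partial_\varphi$ obeys $K_\mu dx^\mu=dr$ and $d(K\cdot K)=-2\kappa\,dr$. This surface is a Killing horizon with constant surface gravity $\kappa$.
3. The integral in Eq. (13) is a linear function of $r$ plus $r^{-2}$ times a smooth function of $1/r$. Thus $r^{-2}g$ is smooth at $x=1/r=0$, where $r^{-2}W=\ell^{-2}$.

For the Lense–Thirring profile $\omega=2J/r^3$, Eq. (13) gives

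$$
W=\frac{r^2}{\ell^2}+1-\frac{2m}r+\frac q{r^2}+\frac{3J^2(r-r_+)^2(2r+r_+)}{r_+^3\,r^4}\sin^2\theta . \tag{14}
$$

This is an exact BH for every value of $J$. Horizon-regular Lense–Thirring metrics of a similar form have been studied as approximate solutions of GR [19]. The last term of Eq. (14) makes the metric exact in the present model.

To compare with Ref. [7], set $\omega=\chi V(r)$ and $U=\Delta/r^2$. At first order in $\chi$, the substitution $dv=dt+dr/U$, $d\varphi=d\varphi'+\omega\,dr/U$ turns Eq. (11) into the first-order metric of that work with $\mu=0$. Equation (13) supplies its exact completion, and in these coordinates the spin expansion terminates at order $\chi^2$.

## 4. Properties of the solutions

We call two solutions equivalent if they are related by an isometry that preserves $\partial_v$ and $\Phi$.

First, the closed-form family is infinite-dimensional. The function $\omega=-g(\partial_v,\Phi)/g(\Phi,\Phi)$ is preserved by equivalences. If it is a strictly monotone function of $r$ alone, then $r$ is the maximum of $|\Phi|$ on the corresponding level set. Distinct monotone profiles therefore give inequivalent BHs.

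Second, the number and topology of the horizons are unrestricted. Choose any $\Sigma$ and $\Phi$, and any constants $\kappa_i>0$ and $\Omega_i$. Away from the $H_i$, take

$$
\bar g=-N^2dt^2+h_{jk}(dy^j-\omega\Phi^jdt)(dy^k-\omega\Phi^kdt),
$$

with invariant data $N>0$, $\omega$ and a Riemannian metric $h$. Near $H_i$, set

$$
\omega=\Omega_i,\qquad N^2=2\kappa_is,\qquad h=\frac{ds^2}{2\kappa_is}+\gamma_i ,
$$

where $\gamma_i$ is any invariant metric on $H_i$. Let $\sigma=\ln s/(2\kappa_i)$, cut off away from $H_i$. Put $v=t+\sigma$ and rotate by the angle $\Omega_i\sigma$. Near $H_i$ the metric becomes

$$
\bar g=-2\kappa_is\,dv^2+2\,dv\,ds+\gamma_{i\,AB}(dy^A-\Omega_i\Phi^Adv)(dy^B-\Omega_i\Phi^Bdv),
$$

so $\bar g$ is a seed.

For example, let $\Sigma$ be a ball with disjoint balls removed along the axis and solid tori removed around it. Theorem 2 then gives any number of BHs and black rings in equilibrium, with no struts and with independently chosen $\kappa_i$ and $\Omega_i$. With $\Phi=0$, horizons of every genus occur.

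Third, the usual parameters do not determine a solution. Write non-extremal Kerr–AdS of radius $\ell$, in the frame that does not rotate at infinity, as

$$
ds^2=-N^2dt^2+g_{\varphi\varphi}(d\varphi-\omega\,dt)^2+g_{rr}dr^2+g_{\theta\theta}d\theta^2 . \tag{15}
$$

Change $N>0$ and $\omega$ smoothly, invariantly and by any amount in a compact range of exterior radii. Use the result as $\ell^2\hat g$. Then $S=1$ near $\mathscr I$, and Theorem 2 gives an exact solution with $w=1+O(x^{7/2})$.

This solution has the same boundary metric and asymptotic Weyl tensor as Kerr–AdS. It therefore has the same mass $M$ and angular momentum $J$, understood as the geometric quantities of Ashtekar and Magnon [20]. It also has the same $\kappa$ and $\Omega_H$.

The values of $\omega$ at its local maxima are preserved by equivalences, and any finite number of them can be varied independently. For every $k$, we thus obtain a $k$-parameter family of inequivalent BHs with the same $M$, $J$, $\kappa$, $\Omega_H$ and couplings.

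### 4.1 Kinematical properties

Unparametrized null geodesics are conformally invariant, so photon orbits can be read off the seed without knowing $w$. Keep the equatorial reflection symmetry in Eq. (15). An equatorial photon with energy $E$ and angular momentum $L$ obeys

$$
N^2g_{rr}\dot r^2=(E-\Omega_+L)(E-\Omega_-L),\qquad \Omega_\pm=\omega\pm\frac N{\sqrt{g_{\varphi\varphi}}} .
$$

Light rings are the critical points of $\Omega_\pm$ [21]. On a compact range of radii, these two functions are arbitrary apart from the condition $\Omega_-<\Omega_+$. Any finite number of light rings can therefore be placed there.

The impact parameters $b=L/E$ of photons captured from infinity fill the interval

$$
-\frac1{\sup(-\Omega_-)}<b<\frac1{\sup\Omega_+}, \tag{16}
$$

apart from its borderline values.

For Schwarzschild–AdS, $\Omega_\pm=\pm(\ell^{-2}+r^{-2}-2mr^{-3})^{1/2}$. Both suprema are attained at $r=3m$ and exceed the values at the horizon and at infinity. By continuity, for slowly rotating Kerr–AdS they are attained only near that radius.

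Increasing $N$ there makes the interval (16) as narrow as we wish. Decreasing $N$ there makes it wider than for Kerr–AdS. In both cases $M$, $J$ and the couplings are unchanged. The smaller shadow suggested in Ref. [7] is therefore not a general prediction of the model.

## 5. Conclusions and Discussions

We have classified the stationary BHs of $f(R)=(\alpha_0+\alpha_1R)^p$ gravity that satisfy conditions (A) and (B). All of them have $R=-\alpha_0/\alpha_1$. In the non-extremal case, the field equations place no restriction on the light cones and determine the conformal factor completely. At each extremal horizon they impose one inequality, $\lambda_i<0$.

This confirms the infinite degeneracy proposed in Ref. [7] with exact solutions at arbitrary spin, and identifies its full extent in this class. The hair is the conformal structure of the exterior. The couplings set only a length scale, so including them cannot restore uniqueness.

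The results have the following limits. We have not classified BHs with non-Killing horizons or BHs that violate (A), although Theorem 1 still applies to them. The extension behind a horizon is local and not unique, and we have not addressed whether singularities can be avoided. At extremal horizons we have proved continuity of the conformal factor, but not smoothness. Finally, we make no claim of stability. Degenerate models have been argued to be physically unviable [3], and the freedom found here shows how little they predict in the stationary sector.

## Appendix A. The wave operator at a Killing horizon

**Local form.** Use an invariant collar with coordinates $(s,y^A)$, in which $\Phi=\Phi^A(y)\partial_A$. Drop the index $i$, and extend $c$ independently of $s$. By (B),

$$
\bar\nabla s=cK+sZ
$$

for a smooth invariant vector field $Z$. Put $a=Z(s)$. Since $K$ is Killing and $K(s)=K(c)=0$,

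$$
\bar g^{ss}=as,\qquad \bar g^{sA}=c\,\Omega\,\Phi^A+sZ^A,\qquad \bar\Box s=a+s\,\bar\nabla\!\cdot Z .
$$

Contracting $\bar\nabla s$ with $K$ gives $K\cdot K=-as/c^2+O(s^2)$. Hence $a=2c\kappa$ on the horizon.

For an invariant function $u$, the term containing $\Phi^A$ drops out, and

$$
\bar\Box u=a\,(s\partial_s^2+\partial_s)u+\left(\bar\nabla\!\cdot Z+2Z^A\partial_A\right)(s\partial_su)+L_su , \tag{A1}
$$

where $L_s=\bar g^{AB}\partial_A\partial_B+(\bar\Box y^A)\partial_A$. At an extremal horizon $a=0$, so $\bar\Box u=L_0u$ there.

**Ellipticity.** Let $\xi\ne0$ be a covector on $\Sigma$ with $\xi(\Phi)=0$. Off the horizons, $\xi$ annihilates a timelike vector by (A), so it is spacelike. On a horizon, take $\xi=\xi_Ady^A$. It annihilates the null vector $K$ and is not proportional to $ds$, so it is again spacelike.

By compactness of the set of unit covectors, adding $C\,\xi(\Phi)^2$ with $C$ large makes these quadratic forms positive definite. Thus $\bar\Box+C\,\Phi\circ\Phi$, acting on $v$-independent functions, is elliptic over any compact subset of $\Sigma$ that avoids the $H_i$. Likewise, $L_0+C\,\Phi\circ\Phi$ is elliptic on $H_i$. The added term vanishes on invariant functions.

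**The manifold $Y$.** Take $\Sigma\times S^1$, with angle $\vartheta$ on the circle, and collapse the circle over each non-extremal $H_i$. The smooth coordinates there are $y^A$ and

$$
(X_1,X_2)=\sqrt s\,(\cos\vartheta,\sin\vartheta).
$$

The torus action is generated by $\partial_\vartheta$ and $\Phi$. By Whitney's theorem on even functions, which holds with parameters [22], a smooth $\vartheta$-independent function is smooth in $(s,y)$ up to $s=0$. This identifies the invariant functions on $Y$ and on $\bar M$.

**The operator $P$.** On $\vartheta$-independent functions, $\partial_{X_1}^2+\partial_{X_2}^2=4(s\partial_s^2+\partial_s)$ and $X\cdot\partial_X=2s\partial_s$. Near a non-extremal horizon, we therefore use

$$
\frac a4\left(\partial_{X_1}^2+\partial_{X_2}^2\right)+\frac12\left(\bar\nabla\!\cdot Z+2Z^A\partial_A\right)X\!\cdot\partial_X+L_s+C\,\Phi\circ\Phi .
$$

Its coefficients are smooth. At $X=0$ its principal symbol is block diagonal and positive, because $a=2c\kappa>0$. It is therefore elliptic near $X=0$.

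Elsewhere we use $\bar\Box+C\,\Phi\circ\Phi+\partial_\vartheta^2$. An invariant partition of unity combines these operators into the required $P$.

If there are extremal horizons, we first remove them from $\Sigma$. The same construction then works with a locally finite partition of unity and a separate $C$ on each patch.

## Appendix B. Regularity at infinity

Put $z=w-1$ and $\mathcal V=2w(w+1)$. Equation (8) becomes

$$
(Q-\mathcal V)z=2w(1-S). \tag{B1}
$$

The right side is $O(x^4)$, and $\mathcal V\to4$ at $\mathscr I$. On a sufficiently thin collar, $\mathcal V\ge3$, and Eq. (9) gives

$$
(Q-\mathcal V)x^{7/2}\le-x^{7/2}.
$$

For large $B$, the functions $Bx^{7/2}\pm z$ therefore satisfy $(Q-\mathcal V)(Bx^{7/2}\pm z)\le0$. They are non-negative on the inner boundary of the collar and tend to zero at $\mathscr I$. They cannot have a negative interior minimum, so $|z|\le Bx^{7/2}$.

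Now take a coordinate ball of radius $x_*/2$ about a point with $x=x_*$, and rescale it to unit size. In the rescaled coordinates, $Q$ is uniformly elliptic. Each derivative of its coefficients, and of $(1-S)/x_*^{7/2}$, is bounded independently of $x_*$.

The interior $W^{2,q}$ estimate and then repeated Schauder estimates, applied to Eq. (B1), bound every rescaled derivative of $z/x_*^{7/2}$. Undoing the rescaling gives Eq. (10).

## Appendix C. Proof of Theorem 3

At an extremal horizon, $a=sa_1$ with $a_1$ smooth. Equation (A1) becomes

$$
\bar\Box u=a_1(s\partial_s)^2u+\left(\bar\nabla\!\cdot Z+2Z^A\partial_A\right)(s\partial_su)+L_su . \tag{C1}
$$

**Necessity.** Let $\psi^2\bar g$ be a solution, and let $\psi_i>0$ be the value of $\psi$ on $H_i$. By Theorem 1 and Eq. (4), $6\bar\Box\psi-\bar R\psi=12\psi^3/\ell^2$ in the exterior.

The operator $s\partial_s$ is unchanged under $s\to\epsilon s$. As $\epsilon\to0$, the functions $\psi(\epsilon s,y)$ converge locally uniformly to $\psi_i(y)$. The rescaled coefficients of Eq. (C1) converge smoothly to their horizon values. Hence $\psi_i$ solves

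$$
\mathcal L_i\psi_i=-2\psi_i^3/\ell^2 \tag{C2}
$$

in the sense of distributions, and it is smooth by elliptic regularity.

Let $e>0$ be the principal eigenfunction, and put $m=\max(\psi_i/e)$. At a point where this maximum is attained, $\mathcal L_i(me-\psi_i)\le0$. That is, $m\lambda_ie+2\psi_i^3/\ell^2\le0$, so $\lambda_i<0$.

**Uniqueness.** Equation (C2) has the form of Eq. (8) for $\psi_i/\ell$. The comparison principle of Sec. 3.2, applied on $H_i$, shows that it has at most one positive solution.

The ratio of two BH solutions thus tends to one at each extremal horizon. It also tends to one at $\mathscr I$, as in Step 5. The comparison principle on $Y$ shows that the two solutions coincide.

**Sufficiency.** Suppose that $\lambda_i<0$. A small multiple of $e$ is a subsolution of Eq. (C2), and a large constant is a supersolution. So Eq. (C2) has a positive solution $\psi_i$, which is invariant by uniqueness.

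Choose the defining function as in Step 2, with the additional requirement $x=\ell/\psi_i$ on each extremal $H_i$. Since $\bar\Box$ is tangential there, Eq. (4) gives $S=1+O(s)$.

Repeat Step 4 on the domains obtained from $\{x\ge\epsilon\}$ by removing the extremal collars $\{s<\epsilon\}$, with $w_\epsilon=1$ on the whole boundary. The barriers $w_\pm$ still apply, since $S$ and $Qx^2$ are bounded. A subsequence converges to a positive invariant solution $w$ satisfying Eq. (10). It remains to control $w$ at $s=0$.

Fix $s_1$ so that $S\ge\frac12$ for $s\le s_1$. Along the subsequence, $w_\epsilon$ has a uniform positive lower bound on $\{s=s_1\}$. At an interior minimum, Eq. (8) gives $w_\epsilon^2\ge S$. Hence $w_\epsilon\ge c_0>0$ on $\{\epsilon\le s\le s_1\}$, with $c_0$ independent of $\epsilon$.

In Eq. (B1) for $z=w_\epsilon-1$, we therefore have $\mathcal V\ge2c_0$ and a right side that is uniformly $O(s)$. Equation (C1), applied to $\hat g$, gives $|Qs^\delta|\le C\delta s^\delta$ for $0<\delta\le1$. For small $\delta$, it follows that

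$$
(Q-\mathcal V)s^\delta\le-c_0s^\delta .
$$

Since $z=0$ at $s=\epsilon$, the maximum principle gives $|w_\epsilon-1|\le Bs^\delta$, with $B$ independent of $\epsilon$. The limit obeys the same bound. Thus $\psi=\ell w/x$ is continuous and positive at each extremal horizon. ∎

## References

[1] P. T. Chruściel, J. L. Costa and M. Heusler, Living Rev. Relativ. **15**, 7 (2012).

[2] M. Calzà, M. Rinaldi and L. Sebastiani, Eur. Phys. J. C **78**, 178 (2018), arXiv:1802.00329.

[3] A. Casado-Turrión, Á. de la Cruz-Dombriz and A. Dobado, arXiv:2303.02103.

[4] S. Xavier, J. Mathew and S. Shankaranarayanan, arXiv:2003.05139.

[5] A. Galiautdinov, arXiv:2602.20147.

[6] R. F. Assafari, B. E. Gunara, Hasanuddin and A. Wiliardy, arXiv:1606.02805.

[7] A. Sunny, S. Xavier and S. Shankaranarayanan, *Infinitely degenerate slowly rotating solutions in $f(R)$ gravity*, arXiv:2303.04684.

[8] A. N. Aliev, arXiv:2606.02929.

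[9] C. Loewner and L. Nirenberg, in *Contributions to Analysis* (Academic Press, 1974), p. 245; P. Aviles and R. C. McOwen, Duke Math. J. **56**, 395 (1988).

[10] L. Andersson, P. T. Chruściel and H. Friedrich, Commun. Math. Phys. **149**, 587 (1992).

[11] N. Ginoux, Geom. Dedicata **174**, 287 (2015).

[12] A. Adam, S. Kitchen and T. Wiseman, Class. Quantum Grav. **29**, 165002 (2012), arXiv:1105.6347.

[13] A. E. Fischer and J. E. Marsden, Duke Math. J. **42**, 519 (1975); J. Corvino, Commun. Math. Phys. **214**, 137 (2000).

[14] D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order* (Springer, 2001).

[15] G. W. Gibbons, H. Lü, D. N. Page and C. N. Pope, J. Geom. Phys. **53**, 49 (2005).

[16] T. Jacobson and G. Kang, Class. Quantum Grav. **10**, L201 (1993).

[17] D. H. Sattinger, Indiana Univ. Math. J. **21**, 979 (1972).

[18] L. Andersson, M. Mars and W. Simon, Adv. Theor. Math. Phys. **12**, 853 (2008).

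[19] J. Baines, T. Berry, A. Simpson and M. Visser, arXiv:2006.14258; F. Gray and D. Kubizňák, arXiv:2110.14671.

[20] A. Ashtekar and A. Magnon, Class. Quantum Grav. **1**, L39 (1984).

[21] P. V. P. Cunha, E. Berti and C. A. R. Herdeiro, Phys. Rev. Lett. **119**, 251102 (2017).

[22] H. Whitney, Duke Math. J. **10**, 159 (1943).
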